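\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ext}{\tau_\partial}
\newcommand{\eT}{e_{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}

\title{Comparison of survival and exponential quasi-ergodicity\\
through a running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
Velleret proved that a weak Harnack inequality, the ``almost perfect harvest'',
keeps the ratio of two survival probabilities of an absorbed Markov process
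bounded in large time. We give a proof of this theorem in less than a page.
The harvest is used once instead of being iterated: it yields a linear
inequality for a running maximum of the survival probability, and we solve this
inequality. The regularity condition on the harvesting time is no longer needed,
and the constant is explicit. From the same inequality we derive the exponential
convergence to a quasi-stationary distribution, by a short and self-contained
argument that replaces the coupling construction used so far.

\medskip
\noindent\textit{\textbf{Keywords:}} Markov process with extinction;
Harnack inequality; quasi-stationary distribution; survival capacity;
Doeblin condition

\smallskip
\noindent\textit{\textbf{Mathematics Subject Classification:}} 60J25, 37A30, 47D07.

\section{Introduction}

\subsection{General presentation}

Let $X$ be a strong Markov process on a space $\cX$, with extinction time $\ext$,
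and let $\zeta$ be a reference probability measure on $\cX$. Since the work of
Champagnat and Villemonais \cite{CV16}, the criteria of Doeblin--Harris type for
convergence to a quasi-stationary distribution (QSD) include a comparison of
survival such as
\begin{equation}\label{comp}
\limsup_{t\to\infty}\ \sup_{x\in\cX}\ \frac{\PR_x(t<\ext)}{\PR_\zeta(t<\ext)}<\infty .
\end{equation}
For diffusions, this is usually obtained from a Harnack inequality. For jump
processes such an inequality often fails, because the initial condition is
remembered until enough jumps have occurred.

Velleret \cite{V23} introduced a substitute, the ``almost perfect harvest''.
It compares the laws of the process at two stopping times, and allows the
comparison to fail on a rare event. The main theorem of that paper
\cite[Subsection 2.2.3]{V23} deduces the comparison of survival from this
property. Combined with the results of \cite{V22}, it gives exponential
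convergence to a QSD \cite[Subsection 2.3.2]{V23}.

We give simpler proofs of both theorems, under weaker assumptions. No result of
\cite{V22} or \cite{V23} is used. Apart from basic measure theory, we need only
the strong Markov property and, for the second theorem, Fekete's lemma.

The next two subsections describe the method and its relation to earlier work.
The theorems are stated in Section~\ref{sec:res} and proved in
Section~\ref{sec:pf}. Section~\ref{sec:disc} discusses the assumptions.

\subsection{Specification of the techniques}

The proof in \cite[Subsection 3.1]{V23} follows the trajectory through repeated
attempts at harvesting. After each failure, it waits for the return to a set $E$
and starts again. It then splits the survival event according to the number of
failures and bounds the pieces by induction, through three lemmas. The attempts
must be glued into a single stopping time, and the possibility of doing so is an
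additional hypothesis.

We replace this construction by one number, which is finite for trivial reasons:
\[
M:=\sup_{s\le t}\ \sup_{x\in\cX}\ e^{\rho s}\,\PR_x(s<\ext).
\]
Whatever happens after a failure is bounded in terms of $M$ itself. One attempt
and one entry into $E$ thus give $M\le A+\theta M$, where $\theta<1$ and $A$
involves only the survival from $\zeta$. Hence $M\le A/(1-\theta)$. There is no
sequence of stopping times, no count of failures and no induction.

For the convergence, we combine this bound with a Doeblin inequality that holds
on the whole space up to an arbitrarily small error. Together they show that the
normalized semigroup is bounded and has a non-zero invariant function. This
function is therefore available before any convergence is known, and Doeblin's
cancellation argument applies to the linear semigroup.

\subsection{Comparison with the literature}

\subsubsection{The closest contributions}
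The assumptions and the two conclusions are due to Velleret \cite{V22,V23}.
So are the estimate of a successful attempt, which is \eqref{success} below, and
the idea of balancing the probability of failure against an exponential moment of
the entry time. We know of no other proof of the comparison under the harvest
property.

Comparisons of survival are derived from a domination of transition
probabilities at fixed times in \cite[Subsection 3.1.2]{CV23}, and from a crossing
of trajectories at bounded random times in \cite{CG20}. Neither condition has a
failure term. The general convergence criteria of \cite{BCGM22,CV23,V22} take such
a comparison as a hypothesis. Villemonais \cite{Vi25} allows an error term in a
local domination by a compact operator, and deduces quasi-compactness. That
domination concerns the kernel at a fixed time, and the proof rests on the theory
of compact operators on Banach lattices.

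\subsubsection{Classical tools}
Absorbing a finite supremum into the left-hand side is a standard device in
analysis. So is the construction of an invariant function from an upper limit.
Bounding return probabilities by supermultiplicativity goes back at least to
Kingman \cite{K63}. Without its error term, our Lemma~\ref{lem:doeblin} would be
the first condition of \cite{CV16}; lower bounds with a vanishing error appear in
the work of Lasota and Yorke \cite{LY82}. The use of two norms on signed measures
in Subsection~\ref{sec:step3} follows the proofs of Harris' theorem in
\cite{HM11,CM23}; see \cite[Section 6]{FGM} for non-conservative semigroups.
Our contribution is inequality \eqref{main} and the short route that it opens to
both theorems.

\section{Detailed description of the results}\label{sec:res}

\subsection{Notations}

The setting is that of \cite{V23}. The space $\cX$ is Polish and $\partial$ is an
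isolated absorbing point. The process $X$ on $\cX\cup\{\partial\}$ is
time-homogeneous, c\`adl\`ag, and strong Markov for a right-continuous complete
filtration $(\F_t)$. The hitting time of $\partial$ is $\ext$. For a closed set
$\cD\subset\cX$, we write $\tau_\cD$ and $T_\cD$ for the first times $t\ge0$ at
which $X_t\in\cD$ and $X_t\notin\cD$, respectively.

For a finite signed measure $\mu$ and a bounded measurable function $f$ on $\cX$,
let
\[
\br{\mu}{f}:=\int f\,d\mu,\qquad P_tf(x):=\E_x[f(X_t);\,t<\ext],\qquad
\br{\mu P_t}{f}:=\br{\mu}{P_tf}.
\]
We use the norm $\|\mu\|:=|\mu|(\cX)$, which is within a factor $2$ of the total
variation norm of \cite{V23}. The survival probabilities are denoted by
\[
u_t(x):=\PR_x(t<\ext),\qquad S(t):=\sup_{x\in\cX}u_t(x),\qquad
z(t):=\PR_\zeta(t<\ext).
\]

\subsection{Comparison of survival in the presence of failures}

\subsubsection{The associated assumptions}

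Fix $\rho>0$, a closed set $E\subset\cX$ and a probability measure $\zeta$ on
$\cX$. We keep the labels and names of \cite{V23} for the assumptions taken
from there.

\medskip\noindent
$(A2)$ \textbf{``Escape from the transitory domain''}:
\[
\eT:=\sup_{x\in\cX}\E_x\big[e^{\rho\sigma}\big]<\infty,
\qquad\text{where }\sigma:=\tau_E\wedge\ext .
\]

\noindent
$(SD)$ \textbf{``Slow decay from $\zeta$''}: there are $t_S,c_S>0$ such that
$z(t_S)>0$ and
\[
e^{\rho s}z(s)\le c_S\,e^{\rho t}z(t)\qquad\text{whenever } t_S\le s\le t .
\]

\subsubsection{The key property}

We need the harvest property for only one value of $\eps\ge0$.

\medskip\noindent
$(H_\eps)$ \textbf{``Harvest in one attempt''}: there are $t_F,c>0$ such that each
$x\in E$ admits two stopping times $U$ and $V$ with
\begin{align}
\PR_x(X_U\in dy;\,U<\ext)&\le c\ \PR_\zeta(X_V\in dy;\,V<\ext),\label{H1}\\
\PR_x(t_F<U\wedge\ext)&\le\eps\,e^{-\rho t_F}.\label{H2}
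\end{align}

The almost perfect harvest $(A3_F)$ of \cite[Subsection 2.2.2]{V23} asks for
$(H_\eps)$ for every $\eps\in(0,1)$, with two more requirements. The first is
$\{\ext\wedge t_F\le U\}=\{U=\infty\}$, under which the event in \eqref{H2} reads
$\{U=\infty,\,t_F<\ext\}$. The second is the regularity condition that allows
successive attempts to be glued. We use neither.

\subsubsection{The central result}

For a function $f\ge0$ of time, define the running maximum
$f^*(t):=\sup_{0\le s\le t}e^{\rho s}f(s)$.

\begin{theo}\label{th:comp}
Assume $(A2)$, and $(H_\eps)$ for some $\eps<1/\eT$. Then, for all $t\ge0$,
\begin{equation}\label{main}
S^*(t)\le C_0\,z^*(t),\qquad\text{where }\
C_0:=\frac{\eT\,(1\vee c)\,e^{\rho t_F}}{1-\eps\,\eT}.
\end{equation}
If $(SD)$ also holds, then for all $t\ge t_S$,
\begin{equation}\label{ratio}
\sup_{x\in\cX}\ \frac{\PR_x(t<\ext)}{\PR_\zeta(t<\ext)}\le\frac{C_0\,c_S}{z(t_S)} .
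\end{equation}
In particular, \eqref{comp} holds.
\end{theo}

\subsection{Exponential convergence to a QSD}

\subsubsection{The additional assumptions}

\noindent
$(\underline{A0})$ \textbf{``Specification of space''}: $(\cD_\ell)_{\ell\ge1}$ is a
sequence of closed subsets of $\cX$, each contained in the interior of the next.
They need not cover $\cX$.

\medskip\noindent
$(A1)$ \textbf{``Mixing property''}: each $\ell\ge1$ admits $L>\ell$ and
$c_\ell,t_\ell>0$ such that
\[
\PR_x\big(X_{t_\ell}\in dy;\ t_\ell<\ext\wedge T_{\cD_L}\big)\ge c_\ell\,\zeta(dy)
\qquad\text{for all }x\in\cD_\ell .
\]

\noindent
$(A3)$ \textbf{``Asymptotic comparison of survival''}:
$\ \limsup_{t\to\infty}\sup_{x\in E}u_t(x)/z(t)<\infty$.

\medskip
The function $S$ is non-increasing and satisfies $S(t+s)\le S(t)S(s)$.
By Fekete's lemma,
\begin{equation}\label{fekete}
\lambda:=\lim_{t\to\infty}-\frac1t\log S(t)\in[0,\infty]\ \text{ exists, and }\
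S(t)\ge e^{-\lambda t}\ \text{ for all }t>0 .
\end{equation}

\subsubsection{The convergence result}

\begin{theo}\label{th:cv}
Assume $(\underline{A0})$, $(A1)$ and $(A2)$, with $\rho>\lambda$ and with $E$
contained in some $\cD_\ell$. Assume also either $(A3)$, or $(H_\eps)$ for some
$\eps<1/\eT$. Then there are a probability measure $\alpha$, a bounded measurable
function $h\ge0$ with $\br{\alpha}{h}=1$, and constants $C,\gamma>0$ such that
\begin{equation}\label{cv}
\big\|e^{\lambda t}\mu P_t-\br{\mu}{h}\,\alpha\big\|\le C\,e^{-\gamma t}\,\|\mu\|
\end{equation}
for all $t\ge0$ and all finite signed measures $\mu$. Moreover,
$\alpha P_t=e^{-\lambda t}\alpha$ and $P_th=e^{-\lambda t}h$. The function $h$ is
bounded away from zero on each $\cD_\ell$, and $\alpha(\cD_\ell)>0$ for large $\ell$.
\end{theo}

\begin{rem}[The theorems of \cite{V23} are special cases]\label{rem:full}
Both theorems of \cite{V23} assume $(\underline{A0})$, $(A1)$ and $(A2)$, with $E$
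contained in some $\cD_\ell$ and with $\rho$ larger than
\[
\rho_S:=\sup\Big\{r\in\mathbb R\ ;\ \sup_{L\ge1}\,\inf_{t>0}\,
e^{rt}\,\PR_\zeta(t<\ext\wedge T_{\cD_L})=0\Big\}.
\]
For $r>\rho_S$, this definition gives $\inf_{t>0}e^{rt}z(t)>0$. Hence $z$ never
vanishes, and $\lambda\le\rho_S<\rho$.

The main theorem of \cite{V23} further assumes $(A3_F)$, and that
$z(t-v)\le c_Se^{\hat\rho v}z(t)$ for $v\ge0$ and $t\ge v+t_S$, with some
$\hat\rho\in(\rho_S,\rho]$. The latter implies $(SD)$. The conclusion is $(A3)$,
which follows from \eqref{ratio}.

The convergence theorem of \cite{V23} assumes $(A3)$ or $(A3_F)$, and its
conclusions are among those of Theorem~\ref{th:cv}.
\end{rem}

\section{Proofs of the general results}\label{sec:pf}

\subsection{Proof of Theorem \ref{th:comp}}\label{sec:pf1}

Fix $t\ge0$ and set
\[
B:=(1\vee c)\,e^{\rho t_F}z^*(t)+\eps\,S^*(t).
\]
Since $z^*(t)\ge z(0)=1$, we have $B\ge e^{\rho t_F}\ge1$.

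\subsubsection{Step 1: Initial conditions in $E$}
Let $x\in E$ and $r\ge0$. Integrate $u_r$ against both sides of \eqref{H1}.
By the strong Markov property at $U$ and at $V$, this gives
\begin{equation}\label{success}
\PR_x(U+r<\ext)\le c\,\PR_\zeta(V+r<\ext)\le c\,z(r).
\end{equation}
Distinguish whether $U\le t_F$ or not, and use \eqref{H2} in the second case:
\[
u_{t_F+r}(x)\le\PR_x(U+r<\ext)+\E_x\big[u_r(X_{t_F});\ t_F<U\wedge\ext\big]
\le c\,z(r)+\eps\,e^{-\rho t_F}S(r).
\]
Multiplying by $e^{\rho(t_F+r)}$, we obtain
\begin{equation}\label{onE}
e^{\rho s}u_s(x)\le B\qquad\text{for all }x\in E\text{ and }s\in[0,t],
\end{equation}
where the case $s<t_F$ follows from $B\ge e^{\rho t_F}$.

\subsubsection{Step 2: Arbitrary initial conditions}\label{sec:arb}
Let $x\in\cX$ and $s\in[0,t]$. We claim that, almost surely,
\[
e^{\rho s}\,\PR_x(s<\ext\,|\,\F_\sigma)\le B\,e^{\rho\sigma}.
\]
If $s<\sigma$, this holds because $B\ge1$. If $\sigma=\ext\le s$, the left-hand side
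is zero. Otherwise $\sigma=\tau_E\le s$, and $X_\sigma\in E$ because $E$ is closed.
The left-hand side is then $e^{\rho\sigma}e^{\rho(s-\sigma)}u_{s-\sigma}(X_\sigma)$,
and \eqref{onE} applies.

Taking expectations, then the supremum over $x$ and $s$, we get
\[
S^*(t)\le\eT B=\eT(1\vee c)\,e^{\rho t_F}z^*(t)+\eps\,\eT\,S^*(t).
\]
As $S^*(t)\le e^{\rho t}<\infty$ and $\eps\,\eT<1$, this proves \eqref{main}.

\subsubsection{The end of the proof}
Assume $(SD)$ and let $t\ge t_S$. For $s\in[t_S,t]$, we have
$e^{\rho s}z(s)\le c_Se^{\rho t}z(t)$. For $s\le t_S$, we have
$e^{\rho s}z(s)\le e^{\rho t_S}\le c_Se^{\rho t}z(t)/z(t_S)$. Therefore
\[
e^{\rho t}S(t)\le C_0\,z^*(t)\le\frac{C_0\,c_S}{z(t_S)}\,e^{\rho t}z(t),
\]
which is \eqref{ratio}.\qed

\subsection{Proof of Theorem \ref{th:cv}}

Inequality \eqref{main} holds under either alternative of the theorem. Indeed,
$(A3)$ provides $t_F,c>0$ such that $u_s\le c\,z(s)$ on $E$ for $s\ge t_F$. Then
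\eqref{onE} holds with $\eps=0$, and Subsection~\ref{sec:arb} applies unchanged.

We work with the normalized quantities
\[
R_t:=e^{\lambda t}P_t,\qquad h_t:=R_t\mathbf 1=e^{\lambda t}u_t,\qquad
y(t):=\br{\zeta}{h_t}=e^{\lambda t}z(t).
\]
The proof of \eqref{cv} rests on \eqref{main} and on the following lemma, which is
established in Step~1.

\begin{lem}\label{lem:doeblin}
For every $\eta>0$, there are $T>0$ and $\kappa\in(0,1]$ such that every finite
positive measure $\mu$ satisfies
\begin{equation}\label{doeblin}
\mu R_T\ge\kappa\,\big(\br{\mu}{h_T}-\eta\|\mu\|\big)\,\zeta .
\end{equation}
\end{lem}

\subsubsection{Step 1: Proof of Lemma \ref{lem:doeblin}}
The set $E$ is not empty, since otherwise $(A2)$ would give $\lambda\ge\rho$.
Applied at a point of $E$, $(A1)$ shows that $\zeta$ is carried by some $\cD_L$.
By $(\underline{A0})$, we can thus fix $\ell$ such that $E\subset\cD_\ell$ and
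$\zeta$ is carried by the interior of $\cD_\ell$. By right-continuity of the paths,
$p:=\PR_\zeta(\delta<T_{\cD_\ell})>0$ for some $\delta>0$.

For $r\in[0,\delta]$, $(A1)$ gives $\zeta P_{r+t_\ell}\ge p\,c_\ell\,\zeta$. Hence, for
$x\in E$ and $n\ge0$,
\[
\delta_xP_s\ge c_\ell\,(p\,c_\ell)^n\,\zeta\qquad\text{whenever }\
s-t_\ell\in[\,n t_\ell,\ n(t_\ell+\delta)\,].
\]
Consecutive intervals meet as soon as $n\delta\ge t_\ell$, so these times $s$ cover
a half-line $[b,\infty)$. Given $T>b$, let
$\kappa:=c_\ell(p\,c_\ell)^{T/t_\ell}\in(0,1]$. Then $\delta_xP_s\ge\kappa\zeta$ for
all $x\in E$ and $s\in[b,T]$.

Now let $x\in\cX$. The strong Markov property at $\tau_E$ gives
\[
\delta_xP_T\ge\kappa\,\PR_x(\tau_E\le T-b)\,\zeta ,
\]
while $(A2)$ and Markov's inequality give
\[
\PR_x(\tau_E\le T-b)\ge u_T(x)-\PR_x(\sigma>T-b)\ge u_T(x)-\eT\,e^{-\rho(T-b)} .
\]
Since $\rho>\lambda$, we can choose $T$ such that
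$\eT\,e^{\lambda T-\rho(T-b)}\le\eta$. It remains to multiply by $e^{\lambda T}$ and
to integrate against $\mu$.\qed

\subsubsection{Step 2: Boundedness and an invariant function}\label{sec:step2}
Apply \eqref{doeblin} to $\zeta R_t$, with $\eta=1/2$:
\[
\zeta R_{t+T}\ge k\,\zeta,\qquad\text{where }k:=\kappa\,\big(y(t+T)-y(t)/2\big).
\]
If $k>1$, iteration gives $y(n(t+T))\ge k^n$ for all $n$, which contradicts the
definition of $\lambda$. So $y(t+T)\le y(t)/2+1/\kappa$ for all $t$. Since $y$ is
bounded on $[0,T]$, it is bounded on $[0,\infty)$.

By \eqref{fekete} and \eqref{main},
\[
1\le\|h_t\|_\infty\le C_0\,\sup_{s\le t}\,e^{-(\rho-\lambda)(t-s)}\,y(s).
\]
The right-hand side is bounded, and it would tend to $0$ if $y$ did. Consequently,
\[
K:=\sup_{t\ge0}\|h_t\|_\infty<\infty\qquad\text{and}\qquad
\limsup_{t\to\infty}y(t)>0 .
\]
In particular, $\|\mu R_t\|\le K\|\mu\|$ for every finite signed measure $\mu$.

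Let $g:=\limsup_{t\to\infty}h_t\le K$. This function is measurable because
$t\mapsto h_t(x)$ is right-continuous. The reverse Fatou lemma gives
$\br{\zeta}{g}>0$, and $R_sg\ge g$ for all $s$. Thus $R_sg$ is non-decreasing in $s$
and bounded by $K^2$. By monotone convergence, its limit is invariant under every
$R_t$. Dividing this limit by $K^2$, we get a function $\phi$ such that, for all
$t\ge0$,
\begin{equation}\label{phi}
0\le\phi\le1,\qquad\br{\zeta}{\phi}>0,\qquad\phi=R_t\phi\le h_t .
\end{equation}

\subsubsection{Step 3: Decay of the measures orthogonal to $\phi$}\label{sec:step3}
The space $\cN$ of finite signed measures $\mu$ with $\br{\mu}{\phi}=0$ is stable
under each $R_t$. With suprema over $\mu\in\cN$ such that $\|\mu\|\le1$, let
\[
a(t):=\sup\int\phi\ d|\mu R_t|,\qquad d(t):=\sup\|\mu R_t\|,
\qquad\text{so that }a\le d\le K .
\]
Fix $\eta>0$, take $T$ and $\kappa$ from Lemma~\ref{lem:doeblin}, and set
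$q:=\kappa\br{\zeta}{\phi}\in(0,1]$. For $\mu$ as above, let $\nu:=\mu R_t$. Its
positive and negative parts satisfy $\br{\nu_+}{\phi}=\br{\nu_-}{\phi}=:m$, with
$2m\le a(t)$.

By \eqref{doeblin} and $h_T\ge\phi$, both $\nu_+R_T$ and $\nu_-R_T$ dominate
$\kappa(m-\eta K)\zeta$. This common part cancels in their difference, so that,
whatever the sign of $m-\eta K$,
\[
|\nu R_T|\le\nu_+R_T+\nu_-R_T-2\kappa(m-\eta K)\,\zeta .
\]
The integral of $\phi$ against the right-hand side is $(1-q)\,2m+2q\eta K$. Hence
\begin{equation}\label{ineq:a}
a(t+T)\le(1-q)\,a(t)+2q\eta K .
\end{equation}
Next, apply \eqref{doeblin} to $\nu_++\nu_-$ and integrate $\phi$. This gives
$2m\ge q\,(\br{\nu_++\nu_-}{h_T}-\eta K)$. Since
$\|\nu R_T\|\le\br{\nu_++\nu_-}{h_T}$, we obtain
\begin{equation}\label{ineq:d}
d(t+T)\le a(t)/q+\eta K .
\end{equation}

By \eqref{ineq:a}, $\limsup_{t\to\infty}a(t)\le2\eta K$ for every $\eta>0$, so
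$a(t)\to0$. By \eqref{ineq:d}, $\limsup_{t\to\infty}d(t)\le\eta K$ for every
$\eta>0$, so $d(t)\to0$. Choose $t_0>0$ with $d(t_0)\le1/2$. As
$d(t+s)\le d(t)\,d(s)$, we conclude that
\begin{equation}\label{decay}
d(t)\le2K\,e^{-\gamma t}\qquad\text{for all }t\ge0,\ \text{ where }\gamma:=(\log2)/t_0 .
\end{equation}

\subsubsection{The end of the proof}
The measure $\zeta R_s-\zeta$ belongs to $\cN$ and has norm at most $2K$. Thus
$\|\zeta R_{s+t}-\zeta R_t\|\le2K\,d(t)$ for all $s,t\ge0$, and $\zeta R_t$ converges
in norm to a positive measure $\pi$. This measure is invariant under every $R_t$,
and $\br{\pi}{\phi}=\br{\zeta}{\phi}>0$. Set
\[
\alpha:=\pi/\pi(\cX),\qquad h:=\phi/\br{\alpha}{\phi}.
\]
Then $\alpha R_t=\alpha$, $R_th=h$ and $\br{\alpha}{h}=1$. For any finite signed
measure $\mu$, the measure $\mu-\br{\mu}{h}\alpha$ belongs to $\cN$. Therefore
\[
\big\|\mu R_t-\br{\mu}{h}\alpha\big\|\le(1+\|h\|_\infty)\,d(t)\,\|\mu\|,
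\]
and \eqref{cv} follows from \eqref{decay}.

Finally, for each $\ell$, $(A1)$ gives $h=R_{t_\ell}h\ge c_\ell\br{\zeta}{h}>0$ on
$\cD_\ell$. Inequality \eqref{doeblin} with $\eta=1/2$ gives
$\alpha=\alpha R_T\ge\kappa\zeta/2$, so that $\alpha(\cD_\ell)>0$ as soon as
$\cD_\ell$ carries $\zeta$.\qed

\section{Discussion}\label{sec:disc}

\paragraph{How rare do the failures have to be?}
The proof in \cite{V23} uses $\eps=(2c_S\eT)^{-1}$, which depends on the constant
of $(SD)$. Theorem~\ref{th:comp} allows any $\eps<1/\eT$, and it is false for
$\eps=1/\eT$. To see this, consider the chain $2\to1\to\partial$ with both rates
equal to $1$. Take $E=\cX=\{1,2\}$, $\zeta=\delta_1$ and $\rho=1$. Then $\eT=1$ and
$z(t)=e^{-t}$, so $(SD)$ holds. Property $(H_1)$ holds with $U=\tau_{\{1\}}$, $V=0$
and $c=1$. Yet $S(t)/z(t)=1+t$.

\paragraph{Is any regularity of the stopping times needed?}
No. The times $U$ and $V$ serve only to prove \eqref{onE}, for one point $x$ at a
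time. Even their measurability with respect to $x$ plays no role.

\paragraph{Does one have to check the slow decay from $\zeta$?}
Not under the assumptions of Theorem~\ref{th:cv}. Subsection~\ref{sec:step2} does
not use $(SD)$, and it shows that
\[
\br{\zeta}{\phi}\,e^{-\lambda t}\le z(t)\le S(t)\le K\,e^{-\lambda t}
\qquad\text{for all }t\ge0 .
\]
Both $(SD)$ and \eqref{comp} follow.

\paragraph{Which parts of \cite{V23} are not revisited?}
We do not treat the corollaries of \eqref{cv}, the reciprocal statements, the
uniformity under localization, or the verification of the assumptions for the two
jump models. In those models, the regularity of the harvesting time no longer has
to be checked.

\end{document}
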